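\documentclass[11pt]{amsart}
\usepackage{palatino,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Int}{int}

\title{Foliated Open Books with Circle Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Licata and V\'ertesi proved a Giroux Correspondence for foliated open books whose boundary foliation has no circle leaves. We remove this hypothesis. For an arbitrary open book foliation on the boundary of a three-manifold, we determine which open books support a contact structure, and we show that these open books, up to positive stabilization, are in bijection with isotopy classes of contact structures having a prescribed characteristic foliation. Special cases include a Giroux Correspondence for the relative open books of Van Horn-Morris, and one for transverse links presented as braids with a fixed number of strands.
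\end{abstract}

\maketitle

\section{Introduction}

A surface in an open book will often meet some pages in closed curves. The boundary of a neighborhood of a closed braid is an extreme case, since there every curve of intersection is closed. This paper shows that the dictionary between open books and contact structures survives cutting along such surfaces.

For closed manifolds, the dictionary begins with Thurston and Winkelnkemper \cite{TW} and was formulated by Giroux \cite{Gi2}; complete proofs of its stabilization statement appear in \cite{BHH,LSV}. There are three versions for manifolds with boundary. The partial open books of Honda, Kazez, and Mati\'c \cite{HKM,EO} describe manifolds with convex boundary. The relative open books of Van Horn-Morris \cite{VHM} have boundary tori on which every leaf is a circle. The foliated open books of Licata and V\'ertesi \cite{LV} induce an open book foliation, in the sense of Ito and Kawamuro \cite{IK}, on which no leaf is a circle. Under that assumption, \cite{LV} proves that supported contact structures exist and are unique, that supporting open books exist, and that the latter are unique up to positive stabilization.

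\begin{example}
Let $M$ be the exterior of a closed braid in $S^3$. Its pages are punctured discs, and $\partial M$ is foliated by meridians. Now also remove a neighborhood of an arc that runs in a page from $\partial M$ to the braid axis. The new boundary has arc leaves, circle leaves, and two hyperbolic points, each with a separatrix that returns to it. None of the three theories applies to this foliation.
\end{example}

Circles cause two difficulties. First, some open books support nothing: \cite[Example 3.11]{LV} rules out a page component that is a disc bounded by a circle leaf. We call an open book \emph{anchored} if every component of every page reaches the binding, and we show that this is the only condition needed. Second, a characteristic foliation cannot copy an open book foliation near a separatrix loop (Remark~\ref{rmk:loop}). We therefore ask only that the two foliations have the same signed singular points and that the first lie weakly to one side of the second. We call such contact structures \emph{concave}, and a \emph{deformation} is a path of concave structures. Precise definitions are in Section~\ref{sec:forms}.

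\subsection{Applications and results}
Let $M$ be a compact connected oriented three-manifold with nonempty boundary, and let $\F$ be any open book foliation on $\partial M$.

\begin{theorem}[Giroux Correspondence, see Proposition~\ref{prop:support} and Section~\ref{sec:proof}]\label{thm:main}
Consider open books on $M$ with boundary foliation $\F$.
\begin{enumerate}
\item An open book supports a concave contact structure if and only if it is anchored. This structure is unique up to deformation.
\item Every concave contact structure is supported by an anchored open book.
\item Two anchored open books support the same deformation class if and only if they are isotopic after positive stabilizations.
\end{enumerate}
\end{theorem}

A deformation may change the characteristic foliation, and one would prefer to hold it fixed. This can be done for every $\F$.

\begin{theorem}[See Propositions~\ref{prop:model} and \ref{prop:rigid}]\label{thm:fixed}
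There is a characteristic foliation $\F_*$ that equals $\F$ outside an arbitrarily small neighborhood of the hyperbolic points and separatrix loops, and for which support defines a bijection
\[
\frac{\{\text{anchored open books inducing }\F\}}{\text{isotopy, positive stabilization}}
\longleftrightarrow
\frac{\{\text{contact structures inducing }\F_*\}}{\text{isotopy rel }\partial M}.
\]
\end{theorem}

When $\F$ has no circles, this is the correspondence of \cite{LV}. When it has only circles, $\F_*=\F$, and we obtain a correspondence for relative open books (Corollary~\ref{cor:tori}); we know of no earlier stabilization theorem for these. Filling the tori back in gives the following.

\begin{theorem}[See Corollary~\ref{cor:braids}]\label{thm:braids}
Let $L_1\cup\dots\cup L_n$ be a positively transverse link in a closed connected contact three-manifold, and let $m_1,\dots,m_n\geq1$. Then the link is a braid in some supporting open book, with $L_i$ meeting each page $m_i$ times. Any two such open books are isotopic, preserving the link, after positive stabilizations in its complement.
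\end{theorem}

This complements Pavelescu's transverse Markov theorem \cite{Pav}, which fixes the open book and changes the number of strands.

We use the circle-free theorem of \cite{LV} as an input and do not reprove it; the form we need is Theorem~\ref{thm:LV}. Ito and Kawamuro showed that circles can be removed from a surface in a given open book by finger moves along triangles \cite[Proposition 2.6]{IK}, and we adopt their move. It does not by itself give a reduction, because the fingers depend on the open book, as may the contact manifold left after removing them. Our main step is to show that sufficiently many sufficiently thin triangles can be retracted by a contact isotopy into any neighborhood of the boundary. The same fingers can then be used in every open book under consideration.

Our results are confined to dimension three. As in \cite{IK,LV}, open book foliations have no centers, and we do not treat boundaries that have them.

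\subsection{Organization of the paper}
Section~\ref{sec:forms} gives the definitions and constructs $\F_*$. Section~\ref{sec:local} deforms contact forms near the boundary and reduces Theorem~\ref{thm:fixed} to Theorem~\ref{thm:main}. Section~\ref{sec:support} constructs the supported contact structure and recalls the circle-free theory. Finger moves are the subject of Section~\ref{sec:fingers}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:tori} treats tori and braids.

\section{Foliations and forms on the boundary}\label{sec:forms}

Write $\Sigma=\partial M$, and let $z\leq0$ be a collar coordinate with $\Sigma=\{z=0\}$. Functions and forms on $\Sigma$ are extended to the collar independently of $z$. The \emph{boundary value} of a form on $M$ is its pullback to $\Sigma$. Contact structures are positive and cooriented, and inequalities between top-degree forms refer to the orientation.

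\subsection{Open books}

\begin{definition}
An \emph{open book} $O=(B,\pi)$ on $M$ consists of a properly embedded compact oriented $1$-manifold $B$ and a submersion $\pi\colon M\setminus B\to S^1=\R/2\pi\Z$ such that:
\begin{enumerate}
\item $B$ has a neighborhood $B\times D^2$, meeting $\Sigma$ in $\partial B\times D^2$, with positively oriented cylindrical coordinates $(\theta,r,t)$ in which $\partial_\theta$ orients $B$ and $\pi=t$;
\item $p=\pi|_\Sigma$ is Morse, its critical points have index one, and on each component of $\Sigma$ they have distinct values.
\end{enumerate}
It is \emph{anchored} if every component of every set $\pi^{-1}(t)\cap\Int M$ has a point of $B$ in its closure.
\end{definition}

This is the definition of an embedded foliated open book in \cite{LV}, with the condition on circles deleted. The level sets of $p$ form the \emph{open book foliation} $\F$. Its elliptic points $E=E_+\cup E_-$ are the points where $B$ leaves and enters $M$, respectively. Its hyperbolic points $H=H_+\cup H_-$ are the critical points of $p$, signed by $\partial_z\pi$. We regard $p$ and the signs as part of $\F$. They determine the open book near $\Sigma$ up to isotopy \cite[Proposition 4.1]{LV}, so we fix this germ and consider only open books that extend it. Isotopies of open books are fixed near $\Sigma$.

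A \emph{positive stabilization} \cite[Definition 6.7]{LV} is performed along an arc in a page which is disjoint from $\Sigma$ and has its endpoints on $B$. A ball neighborhood of the arc is replaced by the complement of such a ball in the positive Hopf open book of $S^3$. The foliation on the boundary of the ball has no circles. Page components that miss the binding are unaffected, so stabilization does not change whether an open book is anchored. Two open books are \emph{stably equivalent} if they are isotopic after positive stabilizations.

Let $\Lambda_0$ be the union of $H$ and the separatrices that join a hyperbolic point to itself. Let $\Lambda$ be the union of $\Lambda_0$ and all circle leaves. The complement of $\Lambda$ consists of $E$ and the leaves with an endpoint in $E$, so $\Lambda$ is compact. The circle leaves fill out torus components of $\Sigma$ and finitely many open annuli whose ends limit on $\Lambda_0$.

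\subsection{Concave and adapted forms}
Choose a smooth function $\rho$ that is positive on $M\setminus B$ and is $r^2$ times a smooth positive function near $B$. Then $\eta=\rho\,d\pi$ is a smooth form on $M$ with $\eta\wedge d\eta=0$. Its boundary value $\gamma$ has nondegenerate zeros at $E\cup H$ and no others. We have $\pm d\gamma>0$ on $E_\pm$ and $d\gamma=0$ on $H$.

\begin{definition}\label{def:concave}
A $1$-form $\beta$ on $\Sigma$ is \emph{concave} if
\begin{enumerate}
\item $\beta=0$ and $\pm d\beta>0$ at each point of $E_\pm\cup H_\pm$;
\item at every other point, either $\gamma\wedge\beta>0$ or $\beta$ is a positive multiple of $\gamma$.
\end{enumerate}
Contact forms and contact structures are concave if their boundary values are. A \emph{deformation} is a path of concave contact forms or structures.
\end{definition}

If the leaves are oriented as the boundary of the pages, then $\gamma\wedge\beta\geq0$ says that $\beta\le0$ along the leaves. Concave forms make up a convex set, which is preserved by adding $K\gamma$ for $K\ge0$ and by multiplying by positive functions. To see that it is nonempty, choose a metric whose Hodge star satisfies $\pm d{*\gamma}>0$ on $H_\pm$; this is possible because the Hessian of $p$ is indefinite. For large $K$ the form $*\gamma+K\gamma$ is concave, with $\gamma\wedge(*\gamma+K\gamma)>0$ at all regular points.

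\begin{definition}
A $1$-form $\lambda$ is \emph{adapted} to $O$ if
\[
\Omega(\lambda):=\eta\wedge d\lambda+\lambda\wedge d\eta>0.
\]
The open book \emph{supports} a concave contact structure $\xi$ if $\xi$ can be deformed to the kernel of an adapted concave contact form.
\end{definition}

Along $B$, the inequality says that $\lambda>0$ on $TB$. Elsewhere $\Omega(\lambda)=\rho^2\,d\pi\wedge d(\lambda/\rho)$, so it says that $d(\lambda/\rho)$ is an area form on the pages. This is Giroux's ideal Liouville point of view \cite{Gi3}. A form which is positive on $B$ and whose differential is an area form on the pages is adapted in our sense: take $\rho$ to be a nondecreasing function of $r$, constant outside a thin tube.

Multiplying $\rho$ and $\lambda$ by a positive function $g$ multiplies $\Omega$ by $g^2$, so the notion of support does not depend on $\rho$. We also have $\Omega(\lambda+k\eta)=\Omega(\lambda)$ for any function $k$, and for a constant $K$,
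\begin{equation}\label{eq:TW}
(\lambda+K\eta)\wedge d(\lambda+K\eta)=\lambda\wedge d\lambda+K\,\Omega(\lambda).
\end{equation}
If $\lambda$ is adapted, then $\lambda+K\eta$ is therefore contact for large $K$, and for all $K\geq0$ if $\lambda$ is itself contact.

\subsection{Models}
For a function $u$ and a $1$-form $\beta$ on $\Sigma$, put $D_u(\beta)=u\,d\beta+\beta\wedge du$. The inequality $D_u(\beta)>0$ is Giroux's convexity condition \cite{Gi1}. We need a version that is allowed to degenerate.

\begin{definition}\label{def:model}
A concave form $\beta$ is a \emph{model} for $\F$ if there is a function $u$ with
\[
D_u(\gamma)\geq0\qquad\text{and}\qquad D_u(\beta)\geq\gamma\wedge\beta .
\]
\end{definition}

These inequalities are preserved when $\rho$, $\beta$ and $u$ are multiplied by the same positive function. In Theorem~\ref{thm:fixed}, $\F_*$ may be the foliation defined by any model.

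A \emph{keyhole function} is a compactly supported smooth function $m\geq0$ on the plane that equals $1$ near the origin and is nonincreasing along rays. Any neighborhood of a radial segment starting at the origin contains the support of a keyhole function that is positive on the segment. The form
\begin{equation}\label{eq:keyhole}
\omega_m=(2rm-r^2\partial_rm)\,dr\wedge dt
\end{equation}
is nonnegative, and it is positive exactly where $m>0$.

\begin{proposition}\label{prop:model}
Every open book foliation has a model. It may be chosen to be a constant multiple of $\gamma$ outside any given neighborhood of $\Lambda_0$.
\end{proposition}

\begin{proof}
Take $\rho=1$ near $\Lambda$. For $h\in H$, let $W_h$ be a small compact neighborhood of the component of $\Lambda_0$ containing $h$. In each end of each annulus of circles, choose a closed subannulus that is a union of leaves and lies in the interior of the corresponding $W_h$. Choose a metric with $d{*dp}=0$ on these subannuli and $\pm d{*dp}>0$ on $H_\pm$. For $h\in H_\pm$, lift $p$ to a real function on $W_h$ and put $u_1=\pm1$ and $\mu=e^{\pm Cp}{*dp}$. For large $C$,
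\[
D_{u_1}(\mu)=e^{\pm Cp}(\pm d{*dp}+C\,dp\wedge *dp)>0\quad\text{on }W_h.
\]

We modify these choices across each subannulus, taking $u_1=u_1(p)$ and $\mu=e^{\psi(p)}{*dp}$. Then $D_{u_1}(\mu)=(u_1\psi'-u_1')\,\gamma\wedge\mu$. Suppose $p$ increases as we move away from $\Lambda_0$. Keeping $\psi'=Cu_1$, let $u_1$ decrease to $-1$, crossing zero transversely if at all. Then let $\psi'$ decrease to $-\infty$ in such a way that $e^\psi$ extends smoothly by zero. If $p$ decreases as we move away from $\Lambda_0$, do the same with $u_1$ ending at $+1$ and $\psi'$ tending to $+\infty$. In both cases $u_1\psi'-u_1'$ is bounded below by a positive constant.

On the remaining circle leaves let $\mu=0$, and let $u_1$ be constant along each leaf. Away from $\Lambda$, cut $\mu$ off inside the $W_h$ and extend $u_1$ arbitrarily. There are now a compact neighborhood $W$ of $\Lambda$ and a constant $c>0$ with
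\[
D_{u_1}(\gamma)=0\text{ on }W,\qquad D_{u_1}(\mu)>0\text{ on }\overline{W\setminus\Lambda},\qquad D_{u_1}(\mu)\geq c\,\gamma\wedge\mu\text{ on }\Lambda .
\]

A point $x\notin\Lambda$ is joined to some $e\in E_\pm$ by a segment of a leaf, possibly of length zero. Near this segment choose polar coordinates centered at $e$ with $p=t$, and write $\rho=gr^2$. Let $v_x=\pm gm$, where $m$ is a keyhole function that is positive at $x$ and supported away from $\Lambda$. Since $\pm dr\wedge dt$ orients $\Sigma$, the form $D_{v_x}(\gamma)=\pm g^2\omega_m$ is nonnegative. Where it vanishes, so do $v_x$ and $dv_x$.

Add large multiples of finitely many $v_x$ to $u_1$, obtaining $u$ with $D_u(\gamma)\geq0$ everywhere and $D_u(\gamma)>0$ outside $\Int W$. At each point of the compact set $\overline{\Sigma\setminus\Lambda}$, either $D_u(\gamma)>0$ or $D_u(\mu)>0$. So for large $K$, the concave form $\beta=\mu+K\gamma$ has $D_u(\beta)>0$ on this set. On $\Lambda$ we have $D_u(\beta)\geq c\,\gamma\wedge\beta$. Multiplying $u$ by a large constant completes the proof.
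\end{proof}

\begin{remark}\label{rmk:loop}
If $\F$ has a separatrix loop, then closed leaves accumulate on it. A saddle of a characteristic foliation has nonzero divergence, so a loop at such a saddle attracts or repels the adjacent leaves. Hence one cannot ask, as \cite{LV} does in the circle-free case, that $\F_*$ be topologically conjugate to $\F$. Note also that when $\F$ has circles, the model above has bands of Legendrian circles, so the boundary is not convex.
\end{remark}

\section{Local deformations}\label{sec:local}

In this section we change the boundary value of a contact form without altering it outside a collar. Suppose that $\alpha=\beta+z\nu+v\,dz$, up to terms $z\,v_1dz$ and $O(z^2)$, where $\beta$, $\nu$, $v$, $v_1$ are defined on $\Sigma$. Then
\begin{equation}\label{eq:contact}
\alpha\wedge d\alpha=dz\wedge\big(D_v(\beta)+\nu\wedge\beta\big)\quad\text{along }\Sigma .
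\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $\alpha$ be a contact form on $M$ and $\alpha'$ a $1$-form near $\Sigma$, with boundary values $\beta$ and $\beta'$. Suppose that $\alpha_s=(1-s)\alpha+s\alpha'$ is contact along $\Sigma$ for all $s\in[0,1]$. Suppose also that some function $u$ on $\Sigma$ satisfies
\begin{equation}\label{eq:lift}
D_u\big((1-s)\beta+s\beta'\big)+\beta'\wedge\beta\geq0\quad\text{for all }s\in[0,1].
\end{equation}
Then there is a function $\zeta(z)$, equal to $1$ near $\Sigma$ and supported in an arbitrarily thin collar, such that $\alpha+s\zeta(\alpha'-\alpha)+su\,d\zeta$ is contact for all $s\in[0,1]$. A single $\zeta$ serves for a compact family of such data.
\end{lemma}

\begin{proof}
Let $\zeta$ be nondecreasing with values in $[0,1]$, and let $a=\alpha+\zeta(\alpha'-\alpha)+u\,d\zeta$. Evaluating at $s=\zeta(z)$ after differentiating, we have
\[
a\wedge da=\alpha_s\wedge d\alpha_s+\zeta'\,dz\wedge\big(\alpha'\wedge\alpha+u\,d\alpha_s+\alpha_s\wedge du\big).
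\]
On a thin collar, the first term is at least some $c>0$ times a fixed volume form. By \eqref{eq:lift}, the second is at least $-C|z|\zeta'$ times this form. So $a$ is contact provided that $|z|\zeta'<c/C$. Since $\int dz/|z|$ diverges at $0$, there are such functions $\zeta$ in every collar. The same estimate applies to $s\zeta$.
\end{proof}

\begin{lemma}\label{lem:germ}
A contact form on $M$ may be deformed, with constant boundary value, to agree near $\Sigma$ with any contact germ that has the same boundary value. If two contact forms agree near $\Sigma$ and are joined by a path with constant boundary value, then their kernels are related by an isotopy fixed near $\Sigma$.
\end{lemma}

\begin{proof}
For fixed $\beta$, the expression \eqref{eq:contact} is linear in $(v,\nu)$, so Lemma~\ref{lem:cutoff} applies with $u=0$. This proves the first claim. For the second, apply it to the whole path, with $\zeta$ supported where the two ends agree, and use Gray's theorem.
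\end{proof}

\begin{lemma}\label{lem:hat}
Given a compact set of concave forms, there are a function $v$ and a $1$-form $\nu$ on $\Sigma$ such that $\widehat\beta=\beta+z\nu+v\,dz$ is contact and adapted along $\Sigma$ for every $\beta$ in its convex hull. We may take $v$ to be supported in any given neighborhood of $E\cup H$.
\end{lemma}

\begin{proof}
Both conditions are affine in $\beta$, so it suffices to treat the given set. Let $v=\pm1$ near $E_\pm\cup H_\pm$. When $\nu=0$, both conditions hold at the singular points by Definition~\ref{def:concave}(1). They therefore hold on a neighborhood $U$ of these points. Put $\nu=L\chi\,(\gamma-\eps{*\gamma})$, where $\chi\ge0$ vanishes near $E\cup H$ and equals $1$ outside $U$.

At a regular point, $\beta=a\gamma+b\,{*\gamma}$, where either $b>0$, or $b=0$ and $a>0$. By compactness, $b+\eps a>0$ on the support of $\chi$ for small $\eps>0$. Then
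\[
\nu\wedge\beta=L\chi(b+\eps a)\,\gamma\wedge*\gamma\qquad\text{and}\qquad\nu\wedge\gamma=L\chi\eps\,\gamma\wedge*\gamma
\]
are nonnegative, and positive outside $U$. These are the contributions of $\nu$ to $\widehat\beta\wedge d\widehat\beta$ and to $\Omega(\widehat\beta)$, so any large $L$ will do.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\alpha_\tau$ be a compact family of contact forms with concave boundary values $\beta_\tau$, and let $\beta'$ be concave. Suppose that one function $u$ satisfies \eqref{eq:lift} for all the pairs $\beta_\tau,\beta'$. Then the family can be deformed to a family with boundary value $\beta'$, in such a way that the boundary value of $\alpha_\tau$ stays on the segment from $\beta_\tau$ to $\beta'$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:germ}, arrange that $\alpha_\tau=\widehat\beta_\tau$ near $\Sigma$. Then apply Lemma~\ref{lem:cutoff} with $\alpha'=\widehat{\beta'}$.
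\end{proof}

Fix a concave form $\beta_*$. Let $\C_K$ be the space of contact forms on $M$ with boundary value $\beta_*+K\gamma$, and let $\C=\bigcup_{K\geq0}\C_K$.

\begin{proposition}\label{prop:ray}
The path components of $\C$ are in bijection with the deformation classes of concave contact structures. Every deformation class meets $\C_K$ for all large $K$. Two forms in $\C_K$ that are joined by a path in $\bigcup_{K'\le K}\C_{K'}$ are joined by a path in $\C_K$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:lift} with $\beta'=\beta_*+K\gamma$ and $u=0$, so that \eqref{eq:lift} reads $\beta'\wedge\beta\ge0$. This holds for $\beta=\beta_*+K'\gamma$ with $K'\le K$, which proves the last claim.

Now let $\alpha_\tau$ be a compact family of concave contact forms, and let $\mu$ be a form on $M$ with boundary value $*\gamma$. For small $\eps>0$, the forms $\alpha_\tau+s\eps\mu$ with $s\in[0,1]$ are contact and concave. Since the zeros of $\gamma$ are nondegenerate, any compact family of forms vanishing on $E\cup H$ is bounded by a multiple of $|\gamma|$. Hence
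\[
\beta'\wedge(\beta_\tau+\eps{*\gamma})\geq(K\eps-C)\,\gamma\wedge*\gamma\geq0
\]
for large $K$. For a single form, this proves the second claim.

Finally, suppose $\alpha_\tau$ is a path with ends $\alpha_i\in\C_{K_i}$. Replace it by the path $\alpha_\tau+\eps\mu$, joined to the old ends by the segments $\alpha_i+s\eps\mu$. On these segments,
\[
\beta'\wedge(\beta_*+K_i\gamma+s\eps{*\gamma})=(K-K_i)\,\gamma\wedge\beta_*+s\eps\,(K\gamma+\beta_*)\wedge*\gamma\geq0
\]
for large $K$. So Lemma~\ref{lem:lift} moves the new path into $\C_K$, while its ends move within $\C$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\beta_*$ be a model for $\F$. Each deformation class of concave contact structures contains exactly one isotopy class rel $\Sigma$ of contact structures whose characteristic foliation is defined by $\beta_*$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ray}, we must show that the inclusion $\C_0\subset\C$ is a bijection on path components. Consider a compact family in $\C$ with boundary values $\beta_\tau=\beta_*+K_\tau\gamma$, and let $K=\max K_\tau$. With $u$ as in Definition~\ref{def:model}, for every $K'\geq0$ we have
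\[
D_{Ku}(\beta_*+K'\gamma)+\beta_*\wedge\beta_\tau\geq(K-K_\tau)\,\gamma\wedge\beta_*\geq0 .
\]
So Lemma~\ref{lem:lift} deforms the family into $\C_0$, and members that start in $\C_0$ stay there.
\end{proof}

Theorem~\ref{thm:fixed} thus follows from Theorem~\ref{thm:main} and Propositions~\ref{prop:model} and \ref{prop:rigid}.

\section{From open books to contact 3-manifolds}\label{sec:support}

\subsection{Existence and uniqueness of the supported structure}
An adapted form $\lambda$ determines a vector field $Z$ on $M\setminus B$, tangent to the pages, by $\iota_Z\,d(\lambda/\rho)=\lambda/\rho$ on each page. Following this flow to the binding is also the method Pavelescu uses to braid links \cite{Pav}. Let $\widehat M$ be the manifold obtained by blowing up $B$ to $B\times S^1$.

\begin{lemma}\label{lem:flow}
Let $\lambda$ be an adapted form on $M$ with concave boundary value $\beta$.
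\begin{enumerate}
\item In each page, almost every interior point flows to $B$. In particular, the open book is anchored.
\item Suppose that $\gamma\wedge\beta>0$ at all regular points of $\F$. Then the set $G$ of regular points that flow to $B$ is open in $\Sigma$ and dense in every leaf. Taking endpoints of trajectories in $\widehat M$ defines a smooth embedding $G\to\Int B\times S^1$ that preserves $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a thin tube around $B$ we have $\lambda(\partial_\theta)>0$, and $Z$ is a positive multiple of
\[
-\partial_r+\frac{\lambda(\partial_r)}{\lambda(\partial_\theta)}\,\partial_\theta .
\]
This field is smooth on $\widehat M$ and transverse to $B\times S^1$. Concavity gives $dz(Z)\le0$ along $\Sigma$, so no trajectory passes from $\Int M$ to $\Sigma$. Thus every trajectory that enters the tube reaches $B$.

Let $X$ be the set of interior points of a page whose trajectories never enter the tube. It has finite area for $d(\lambda/\rho)$, and it is mapped into itself by the time $s$ flow, which multiplies area by $e^s$. So $X$ has area zero, proving (1).

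In (2), $Z$ points strictly into $M$ at regular points of $\Sigma$. An interval of a leaf therefore sweeps out a set of positive area, so it meets $G$. The other claims follow from transversality at both ends of the trajectories.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $A\supset\Sigma$ be compact. Suppose that every point outside $A\cup B$ can be joined to $B$ by an arc in its page that is disjoint from $A$. Then any form that is defined and adapted near $A$ agrees near $A$ with an adapted form on $M$.
\end{lemma}

\begin{proof}
Let $x\notin A$, and choose such an arc, or a constant arc if $x\in B$. Near it there are positively oriented coordinates $(\theta,r,t)$ in which $B=\{r=0\}$, $\pi=t$, and the arc is a radial segment in $\{\theta=0\}$. Write $\rho=gr^2$ and put $\lambda_x=g\,\chi(\theta)\,m\,d\theta$, where $\chi\geq0$ is a bump function and $m$ is a keyhole function. Then
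\[
\Omega(\lambda_x)=g^2\chi\,d\theta\wedge\omega_m\geq0 .
\]
We may arrange that this is positive at $x$ and that $\lambda_x$ vanishes near $A$. Now extend the given form arbitrarily, and add large multiples of finitely many $\lambda_x$.
\end{proof}

\begin{proposition}\label{prop:support}
An open book supports a concave contact structure if and only if it is anchored, and it then supports exactly one deformation class.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{lem:flow}(1). If the open book is anchored, then Lemma~\ref{lem:hat} and Lemma~\ref{lem:extend}, with $A=\Sigma$, give an adapted form $\lambda$ with concave boundary value. By \eqref{eq:TW}, $\lambda+K\eta$ is an adapted concave contact form for large $K$. Two such forms $\alpha_0,\alpha_1$ are joined by first adding $K\eta$ to each, with $K$ large, and then following the path $(1-s)\alpha_0+s\alpha_1+K\eta$.
\end{proof}

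\subsection{The circle-free case}\label{ssec:LV}
Suppose in this subsection that $\F$ has no circle leaves. Then it has no separatrix loops, and $\gamma$ defines a Morse--Smale flow. There is a \emph{dividing curve} $\Gamma$, transverse to $\F$, that separates the positive singular points from the negative ones \cite[Section 2.1]{LV}. Let $\Cont(M,\Gamma)$ be the space of contact structures whose characteristic foliation on $\Sigma$ is divided by $\Gamma$, with the same positive and negative regions. We use two standard forms of Giroux's flexibility theorem \cite{Gi1,GM}:
\begin{itemize}
\item[(G1)] Let $\xi\in\Cont(M,\Gamma)$. Any path of contact germs along $\Sigma$ that are divided by $\Gamma$, starting at the germ of $\xi$, extends to a path in $\Cont(M,\Gamma)$ starting at $\xi$.
\item[(G2)] Two structures in the same component of $\Cont(M,\Gamma)$ that agree near $\Sigma$ are related by an isotopy fixed near $\Sigma$.
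\end{itemize}

\begin{lemma}\label{lem:stable}
There is a $C^1$-neighborhood $\U$ of $\gamma$ with the following property. Let $\alpha$ be an adapted contact form near $\Sigma$, and suppose that for every $K\geq0$ the boundary value of $\alpha+K\eta$ is a positive function times a form in $\U$. Then all these characteristic foliations are divided by $\Gamma$, and are conjugate to $\F$ as signed foliations by homeomorphisms isotopic to the identity.
\end{lemma}

\begin{proof}
By structural stability \cite{Pe}, we may choose $\U$ so that its members are transverse to $\Gamma$, have one nondegenerate zero near each singular point of $\F$, and are conjugate to $\F$ by homeomorphisms close to the identity. It remains to check the signs of the saddles. The zero near $h\in H$ varies continuously with $K$, and at this zero $\alpha+K\eta$ is a nonzero multiple of $dz$. Its sign is therefore independent of $K$. For large $K$ it is the sign of $\partial_z\pi$, which is the sign of $h$.
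\end{proof}

Every open book inducing $\F$ is anchored. Indeed, a page component whose closure meets $\Sigma$ has a leaf ending at $E$ in its closure, and closed components are excluded by Stokes' theorem and \cite[Theorem 7.1]{LV}. For an adapted form $\lambda$, not necessarily concave, Lemma~\ref{lem:stable} shows that $\ker(\lambda+K\eta)$ lies in $\Cont(M,\Gamma)$ for large $K$. By convexity, its component
\[
c_\Gamma(O)\in\pi_0\Cont(M,\Gamma)
\]
depends only on $O$. This is the contact structure that $O$ supports in the sense of \cite{LV}.

\begin{theorem}[Licata--V\'ertesi {\cite[Theorems 3.9, 3.10, 6.9 and Proposition 6.8]{LV}}]\label{thm:LV}
If $\F$ has no circle leaves, then $c_\Gamma$ induces a bijection from stable equivalence classes of open books inducing $\F$ to $\pi_0\Cont(M,\Gamma)$.
\end{theorem}

Here the open books share the function $p$, and the isotopies are fixed near the boundary. The latter point is not spelled out in the statement of \cite[Theorem 6.9]{LV}. It is the form in which that theorem is proved in \cite[Section 8.6]{LV}, where all modifications are made away from a fixed collar.

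\section{Finger moves}\label{sec:fingers}

We return to an arbitrary foliation $\F$. This section constructs fingers that remove its circles and shows that they can be made independent of the open book.

\subsection{Boxes}
For a closed interval $J$ of length less than $2\pi$, let
\[
Q_J=\{(\theta,r,t): |\theta|\le1,\ 0\le r\le1,\ t\in J\}\subset\R\times D^2 .
\]
A \emph{box} in an open book is an orientation-preserving embedding of a neighborhood of $Q_J$ in $\R\times D^2$ under which $\{r=0\}$, $\{r=1\}$ and $t$ correspond to $B$, $\Sigma$ and $\pi$. Its \emph{face} is $Q_J\cap\{r=1\}$. A \emph{system of boxes} is a finite collection of disjoint boxes such that every leaf in $\Lambda$ meets the interior of a face.

We will use the following compactness observation. Every leaf in $\Lambda$ meets the compact set obtained from $\Lambda$ by deleting small discs around $H$, and the leaves that cross an open transversal form an open set. So if a collection of open transversals meets every leaf in $\Lambda$, then finitely many of them do, and they still do after being shortened slightly.

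\begin{lemma}\label{lem:spacing}
Let $J'$ be a compact interval and $C>0$. For all small $h>0$ there are finitely many points $(t_j,\theta_j)\in J'\times[-\frac34,\frac34]$, with distinct $\theta_j$, such that the intervals $(t_j-h,t_j+h)$ cover $J'$ and any two of the points differ by more than $Ch$ in at least one coordinate.
\end{lemma}

\begin{proof}
Fix an integer $n>C$. Let $t_j=\min J'+jh$, and choose distinct $\theta_j$ within $\frac1{8n}$ of $\frac{j\bmod n}{2n}$. If $j\equiv k$ modulo $n$ and $j\neq k$, then $|t_j-t_k|\geq nh$. If $j\not\equiv k$, then $|\theta_j-\theta_k|\geq\frac1{4n}$.
\end{proof}

\begin{lemma}\label{lem:boxes}
Any two anchored open books $O_0,O_1$ inducing $\F$ contain systems of boxes that agree near their faces.
\end{lemma}

\begin{proof}
Choose a concave $\beta$ with $\gamma\wedge\beta>0$ at regular points. By Lemmas~\ref{lem:hat} and \ref{lem:extend}, it extends to adapted forms for $O_0$ and $O_1$ that agree near $\Sigma$. We also take the two functions $\rho$ to agree there. Lemma~\ref{lem:flow} gives sets $G_i$ and embeddings $\ell_i\colon G_i\to\Int B_i\times S^1$. The open set $G=G_0\cap G_1$ is dense in every leaf, so finitely many short transversals in $G$ meet all the leaves in $\Lambda$.

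We may take these transversals to be disjoint. For at a crossing, one of the two can be replaced by two arcs that overlap in $t$ and pass on opposite sides of the other. Thicken them to disjoint compact rectangles $J\times[-1,1]\subset G$ on which $p=t$. Choose compact intervals $J'\subset\Int J$ that still account for all the leaves in $\Lambda$.

The maps $\ell_i$ are bi-Lipschitz on the union of the rectangles. Apply Lemma~\ref{lem:spacing} in each rectangle, with $C$ large compared to the Lipschitz constants, and let $\tau_j=[t_j-h,t_j+h]\times\{\theta_j\}$. For each $i$, the arcs $\ell_i(\tau_j)$ are graphs over the $t$ direction, and they lie in the interiors of pairwise disjoint squares in $B_i\times S^1$. An isotopy preserving $t$ and supported in these squares moves them into circles $\{b_j\}\times S^1$ with distinct $b_j$. Extend it to a page-preserving isotopy of $\widehat M$ supported near $B_i\times S^1$.

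The trajectories leaving the $\tau_j$ sweep out disjoint rectangles in $\widehat M$. Apply the isotopy to them, and straighten them so that they are radial near $B_i\times S^1$. In $M$ they become disjoint sectors, with bases $\tau_j$ and vertices $b_j$, whose radii lie in pages. The sectors for $O_0$ and $O_1$ coincide near $\Sigma$. Shorten them slightly and thicken them along the pages, in the same way near $\Sigma$, to obtain the boxes.
\end{proof}

A \emph{frame} $\A$ is a neighborhood of the union of $\Sigma$ and a system of boxes, regarded as an abstract manifold carrying a binding and a function $\pi$. Lemma~\ref{lem:boxes} says that some frame embeds in both $O_0$ and $O_1$, by maps that are the identity near $\Sigma$. A frame can also be built without an open book: choose disjoint rectangles meeting all the leaves in $\Lambda$, and attach boxes to a collar along them.

On a frame we take $\rho=r^2$ in the boxes and $z=r-1$ near the faces. Since $\gamma\wedge d\theta>0$ on the faces, there is a concave form $\beta_*$ equal to $d\theta$ near them. The form $d\theta$ is adapted in the boxes. Near the faces it agrees at points of $\Sigma$ with the extension $\widehat\beta_*$ of Lemma~\ref{lem:hat}, if we choose $v=0$ there. Patching the two and shrinking $\A$, we obtain an adapted form $\lambda_*$ on $\A$ with boundary value $\beta_*$. For all large $K_1$, the form
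\[
\alpha_*=\lambda_*+K_1\eta
\]
is contact on $\A$, and in the boxes it equals $d\theta+K_1r^2dt$.

\subsection{Retracting triangles}
A \emph{system of triangles} $T\subset\A$ is a finite union of sectors
\[
\Delta_j=\{\theta=\theta_j,\ |t-t_j|\le h\}
\]
in the boxes, with $|\theta_j|<1$ and $[t_j-h,t_j+h]\subset\Int J$. We require that the $\theta_j$ in each box be distinct, and that every leaf in $\Lambda$ meet the interior of the base $\Delta_j\cap\Sigma$ for some $j$. The next statement is the key to the paper.

\begin{proposition}\label{prop:retract}
For every neighborhood $N$ of $\Sigma$ in $\A$, there are a system of triangles $T$ and a contact isotopy $\psi_s$ of $(\A,\ker\alpha_*)$, compactly supported in $\A\setminus\Sigma$, with $\psi_0=\mathrm{id}$ and $\psi_1(T)\subset N$.
\end{proposition}

\begin{proof}
We work in one box at a time. Choose a compact $J'\subset\Int J$ that accounts for the required leaves, and a small $\delta>0$ with $Q_J\cap\{r>1-2\delta\}\subset N$. Let $f$ be a diffeomorphism of $\R$ such that
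\[
f(x)\geq x,\qquad f(x)=x\text{ for }x\geq1-\delta,\qquad f(0)>1-2\delta .
\]
Put $f_s=(1-s)\,\mathrm{id}+sf$, and choose $C\geq1$ with $1/f_s'\le C$ on $[0,1]$ for all $s\in[0,1]$. The constant $C$ is fixed before the triangles are chosen.

Given a triangle $\Delta_j$, introduce the coordinates
\[
x+iy=re^{i(t-t_j)},\qquad\vartheta=\theta-\theta_j+K_1xy .
\]
Then $\alpha_*=d\vartheta-2K_1y\,dx$, so the maps
\[
\psi^j_s(x,y,\vartheta)=\big(f_s(x),\,y/f_s'(x),\,\vartheta\big)
\]
preserve $\alpha_*$. They are the identity where $x\geq1-\delta$.

On $\Delta_j$ we have $0\le x\le1$, $|y|\le x\tan h$ and $\vartheta=K_1xy$. The image $(x',y',\vartheta)$ of such a point satisfies $x\le x'\le1$ and $|y'|\le Cx'\tan h$. Therefore, on $\psi^j_s(\Delta_j)$,
\begin{equation}\label{eq:trace}
|t-t_j|\le Ch\qquad\text{and}\qquad|\theta-\theta_j|\le K_1(1+C)\tan h,
\end{equation}
where the first inequality is read away from the axis. For small $h$, the points with $x\le1-\delta$ stay in $\{r<1-\delta/2\}$, and the whole triangle stays in $Q_J$. Moreover, $\psi^j_s(\Delta_j)$ misses the axis for $s>0$, and $\psi^j_1(\Delta_j)\subset\{r>1-2\delta\}$.

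Now choose the points $(t_j,\theta_j)$ by Lemma~\ref{lem:spacing}, with a constant larger than $2C$ and $4K_1(1+C)$, and with $h$ small. For each $s>0$, the sets $\psi_s^j(\Delta_j)$ are pairwise disjoint by \eqref{eq:trace}. For $s=0$ they are disjoint because the $\theta_j$ are distinct. So the traces of these isotopies are disjoint compact subsets of $[0,1]\times\A$. Cut off their contact Hamiltonians in disjoint neighborhoods of the traces. Each Hamiltonian already vanishes near the base of its triangle, so the cutoffs may be supported away from $\Sigma$. The sum of the resulting Hamiltonians generates $\psi_s$.
\end{proof}

\subsection{Thickening triangles to fingers}
We next remove neighborhoods of the triangles, keeping control of the characteristic foliation on the new boundary.

\begin{proposition}\label{prop:fingers}
Let $T$ be a system of triangles and $V$ a neighborhood of $\Sigma\cup T$ in $\A$. There are a compact set $\Phi\subset V$ and a function $k\geq0$, compactly supported in $V$, with the following properties, where $\alpha=\alpha_*+k\eta$.
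\begin{enumerate}
\item The forms $\alpha_*+sk\eta$, $s\in[0,1]$, are adapted concave contact forms.
\item Removing $\Phi$ replaces $\Sigma$ by a smooth surface $\Sigma'$, obtained by finger moves, whose open book foliation has no circle leaves.
\item For every $K\geq0$, the characteristic foliation of $\alpha+K\eta$ on $\Sigma'$ is divided by the dividing curve $\Gamma'$ of this open book foliation.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The fingers.} Choose $h_j$ slightly larger than $h$, and a small $\eps>0$. Let $D_j\subset D^2$ be the union of a small disc about the origin and the region
\[
|t-t_j|\le h_j+\eps(r-\tfrac12)^2 .
\]
Round the two corners where these meet, keeping the frontier of $D_j$ transverse to the rays there. The frontier is then tangent to a ray at exactly two points, both with $r=\frac12$. Choose a small function $f_j$ with regular value $0$ and $D_j=\{f_j\geq0\}$. We take it constant near the origin and with $\partial_rf_j>0$ near $D_j\cap\{r=1\}$. The $j$th finger is
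\[
\{(\theta-\theta_j)^2\le f_j\}.
\]
Near $\Sigma$, both its frontier and $\Sigma$ are graphs over the $(t,\theta)$-plane, and we smooth the corner between them through such graphs. We may assume that each finger lies in a product $D_j'\times I_j\subset V$, where the $I_j\ni\theta_j$ are intervals that are pairwise disjoint in each box. Call the resulting surface $\Sigma'_1$.

Each finger adds two elliptic points. It also adds two critical points of $t$, at $\theta=\theta_j$, $r=\frac12$, $t=t_j\pm h_j$, and these are nondegenerate saddles. For generic $h_j$ the critical values remain distinct on each component. A regular page meets the finger in a strip from $\Sigma$ to $B$ if $|t-t_j|<h_j$. Otherwise it meets it in a half-disc on $B$, and possibly a half-disc on $\Sigma$. Removing these creates no circle leaves, and every circle leaf of $\F$ is cut by a strip. Since circle leaves persist at nearby levels, $\Sigma_1'$ has none. Let $\gamma'$ be the pullback of $\eta$ to $\Sigma_1'$, and let $\U$ be the neighborhood of $\gamma'$ given by Lemma~\ref{lem:stable}.

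\emph{Narrowing the fingers.} In each box choose a smooth nondecreasing map $\phi_0\colon[-1,1]\to[-1,1]$ that is the identity near $\pm1$ and equals $\theta_j$ on $I_j$. Put $\phi_w=(1-w)\phi_0+w\,\mathrm{id}$. Define $\iota_w\colon\Sigma_1'\to\A$ on the fingers and faces by
\[
\iota_w(\theta,r,t)=(\phi_w(\theta),r,t).
\]
Taper this to the identity on each face as $t$ approaches $\partial J$, and extend it by the identity. The family $\iota_w$ is smooth for $w\in[0,1]$, and $\iota_w^*\eta=\gamma'$. For $w>0$, the map $\iota_w$ is an embedding whose image $\Sigma_w'$ is given by narrower fingers in $V$. Since $\lambda_*=d\theta$ in the boxes, the smooth form $\iota_0^*\lambda_*$ vanishes on $\Sigma'_1\setminus\Sigma$.

\emph{Choosing the constants.} First choose $K'$ large. Lemma~\ref{lem:cutoff}, with $\alpha'=\alpha_*+K'\eta$ and $u=0$, gives a function $\zeta$ supported in $V$ such that $k=K'\zeta$ satisfies (1). For $K\geq0$ put $\kappa=K_1+K'\zeta+K$. In the boxes $\kappa$ depends only on $r$, so $\kappa\circ\iota_w=\kappa$. Also $\zeta=1$ on the support of $\iota_0^*\lambda_*$. Thus
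\[
\frac1\kappa\,\iota_w^*(\alpha+K\eta)=\gamma'+\frac{\iota_0^*\lambda_*}{K_1+K'+K}+\frac{\iota_w^*\lambda_*-\iota_0^*\lambda_*}{\kappa}.
\]
The second term is $C^1$-small for all $K\ge0$, because $K'$ is large. With $K'$ and $\zeta$ now fixed, $1/\kappa$ is $C^1$-bounded uniformly in $K$. So the third term is uniformly $C^1$-small for small $w>0$. The right-hand side then lies in $\U$ for all $K\geq0$. Let $\Phi$ be the union of the fingers bounded by $\Sigma'=\Sigma'_w$; Lemma~\ref{lem:stable} gives (3).
\end{proof}

When $V$ is embedded in $M$ by a map that is the identity near $\Sigma$, we write $R=\Sigma\cup\Phi$ and $M'=\overline{M\setminus R}$, so that $\partial M'=\Sigma'$. If an open book on $M$ extends the one near $R$, then its restriction to $M'$ is anchored by Section~\ref{ssec:LV}. Lemma~\ref{lem:extend} therefore applies with $A=R$.

\section{Proof of the Giroux Correspondence}\label{sec:proof}

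Part (1) of Theorem~\ref{thm:main} is Proposition~\ref{prop:support}. We prove the remaining claims by applying Theorem~\ref{thm:LV} to $M'$.

\subsection{Existence of open books}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\xi$ be concave, and build an abstract frame $\A$ for $\F$. By Proposition~\ref{prop:ray} and Lemma~\ref{lem:germ}, after a deformation we have $\xi=\ker\alpha_*$ on a collar $N$ of $\Sigma$, for some large $K_1$. Apply Proposition~\ref{prop:retract}. The map $\psi_1$ is a contact embedding of the neighborhood $V=\psi_1^{-1}(N)$ of $\Sigma\cup T$ into $(M,\xi)$, and it is the identity near $\Sigma$. Use it to regard $V$, with its binding, pages and forms, as a subset of $M$.

Apply Proposition~\ref{prop:fingers}. By part (1), after a further deformation supported in $V$ we have $\xi=\ker\alpha$ near $R$. By part (3), $\xi|_{M'}$ lies in $\Cont(M',\Gamma')$. Theorem~\ref{thm:LV} gives an open book $O'$ on $M'$, extending the given germ along $\Sigma'$, with $c_{\Gamma'}(O')=[\xi|_{M'}]$. Together with the open book near $R$, it forms an open book $O$ on $M$.

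Extend $\rho$ to $M$. By Lemma~\ref{lem:extend}, $\alpha$ extends from a neighborhood of $R$ to an adapted form $\lambda$. In particular $O$ is anchored, by Lemma~\ref{lem:flow}. For large $K$, the structure $\xi_K=\ker(\lambda+K\eta)$ is supported by $O$, and its restriction to $M'$ represents $c_{\Gamma'}(O')$.

It remains to deform $\xi$ to $\xi_K$. Near $R$ we use the path $\ker(\alpha+sK\eta)$, which is concave along $\Sigma$ and divided by $\Gamma'$ along $\Sigma'$. By (G1), it extends over $M'$ to a deformation of $\xi$. The endpoint agrees with $\xi_K$ near $R$, and on $M'$ the two lie in the same component of $\Cont(M',\Gamma')$. By (G2), they are isotopic relative to $R$.
\end{proof}

\subsection{Stabilization}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Isotopic open books support the same class. Suppose that $O^+$ is a positive stabilization of an anchored open book $O$, performed in a ball $P$. The restriction of $O$ to $\overline{M\setminus P}$ is anchored, and its foliation on $\partial P$ has no circles. By Lemma~\ref{lem:boxes}, there is a frame for $\F$ in $M\setminus P$, and it lies in both $O$ and $O^+$. Choose a system of triangles in it and apply Proposition~\ref{prop:fingers}.

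Extend $\alpha$ from a neighborhood of $R$ to adapted forms for $O$ and $O^+$, and add the same large multiple of $\eta$ to each. The resulting contact structures agree near $R$. On $M'$ they represent $c_{\Gamma'}(O|_{M'})$ and $c_{\Gamma'}(O^+|_{M'})$, which are equal by Theorem~\ref{thm:LV}. By (G2), they are isotopic relative to $R$. So $O$ and $O^+$ support the same class.

Conversely, suppose that $O_0$ and $O_1$ are anchored and support the same class.

\emph{Step 1: a common contact structure.} Lemma~\ref{lem:boxes} gives a frame $\A$ and embeddings $e_i$ of $\A$ in $O_i$ that are the identity near $\Sigma$. Extend $\rho$ from the frame in each open book, and call the resulting forms $\eta_i$. The union $A_i$ of $\Sigma$ and the boxes in $O_i$ satisfies the hypothesis of Lemma~\ref{lem:extend}. Indeed, an arc heading for the binding that runs into a box can be diverted along the side of that box. So, after shrinking $\A$, there are adapted forms $\lambda_i$ on $M$ with $e_i^*\lambda_i=\lambda_*$.

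For large $K_0$, the forms $\lambda_i+K_0\eta_i$ are contact and lie in the same deformation class. By Proposition~\ref{prop:ray}, they are joined by a path in $\bigcup_{K'\le K_1}\C_{K'}$ for some $K_1\geq K_0$. Extend this path at both ends by $\lambda_i+K\eta_i$ for $K_0\le K\le K_1$. The same proposition then shows that the forms $\alpha_i=\lambda_i+K_1\eta_i$ are joined in $\C_{K_1}$.

These forms agree near $\Sigma$, so by Lemma~\ref{lem:germ} their kernels are related by an isotopy fixed near $\Sigma$. Apply this isotopy to $O_0$, $\eta_0$, $\alpha_0$ and $e_0$. We now have
\[
\ker\alpha_0=\ker\alpha_1=\xi,\qquad e_i^*\alpha_i=\alpha_*,
\]
and $e_0=e_1$ on some neighborhood $N$ of $\Sigma$ in $\A$.

\emph{Step 2: common triangles.} Let $T$ and $\psi_s$ be given by Proposition~\ref{prop:retract} for this $N$. The isotopy $e_i\psi_se_i^{-1}$ extends by the identity to a contact isotopy of $(M,\xi)$ that is fixed near $\Sigma$. Apply it to $O_i$, $\eta_i$ and $\alpha_i$. This replaces $e_i$ by $e_i\psi_1$, and these two embeddings coincide on the neighborhood $V=\psi_1^{-1}(N)$ of $\Sigma\cup T$. So the two open books, the forms $\eta_i$, and the forms $\alpha_i$ now agree on the common image of $V$.

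\emph{Step 3: removing the fingers.} Apply Proposition~\ref{prop:fingers} to $V$. The forms $\alpha_i+k\eta_i$ are adapted contact forms for $O_i$. They have the same kernel $\xi'$, since they are equal on $V$ and $k$ vanishes elsewhere. By part (3), for each $i$ the path
\[
\ker(\alpha_i+k\eta_i+K\eta_i)|_{M'},\qquad K\geq0,
\]
stays in $\Cont(M',\Gamma')$. Therefore
\[
c_{\Gamma'}(O_0|_{M'})=[\xi'|_{M'}]=c_{\Gamma'}(O_1|_{M'}).
\]
By Theorem~\ref{thm:LV}, the restrictions to $M'$ are isotopic after positive stabilizations, all supported away from $\Sigma'$. Since $O_0$ and $O_1$ agree near $R$, the same stabilizations and isotopy show that they are stably equivalent.
\end{proof}

\section{Tori and braids}\label{sec:tori}

We close with the case in which every leaf is a circle.

\begin{corollary}\label{cor:tori}
Suppose that $\Sigma$ is a union of tori and $p\colon\Sigma\to S^1$ is a fibration. Stable equivalence classes of open books that extend $p$ and have nonempty binding are in bijection with isotopy classes rel $\Sigma$ of contact structures whose characteristic foliation is defined by $dp$.
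\end{corollary}

\begin{proof}
Here $\pi$ is a fibration. Its monodromy permutes the components of a page transitively, and it preserves any component that meets the binding. So the open book is anchored exactly when $B\neq\emptyset$. Taking $\rho=1$ near $\Sigma$ and $u=0$ shows that $dp$ is a model. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:rigid}.
\end{proof}

Let $L=L_1\cup\dots\cup L_n$ be an oriented link in a closed connected oriented three-manifold $Y$, and fix $m_1,\dots,m_n\geq1$. An open book of $Y$ with nonempty binding is \emph{braided} if $L$ misses the binding, is positively transverse to the pages, and each $L_i$ meets each page $m_i$ times. Let $\mathcal T$ be the space of contact structures on $Y$ to which $L$ is positively transverse. For an adapted form $\lambda$ and large $K$, the structure $\ker(\lambda+K\eta)$ lies in $\mathcal T$. By convexity, its component depends only on the braided open book.

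\begin{corollary}\label{cor:braids}
This construction is a bijection from braided open books, up to isotopy preserving $L$ and positive stabilization away from $L$, to $\pi_0\mathcal T$. Two braided open books that determine the same component are isotopic after such stabilizations.
\end{corollary}

\begin{proof}
Fix a closed tubular neighborhood $P$ of $L$, with positively oriented cylindrical coordinates $(s,\varrho,\varphi)$ near each component. After an isotopy preserving $L$, a braided open book has $\pi=m_is$ near the $i$th component of $P$. It is then the same thing as an anchored open book on $M=\overline{Y\setminus P}$ whose boundary is foliated by meridians. Near $P$ take $\rho=1$. The form $\varrho^2d\varphi$ is adapted there, and its boundary value on $\partial M$ is concave.

Call a contact structure on $Y$ \emph{standard} if it equals $\ker(\varrho^2d\varphi+K\,d\pi)$ near $P$ for some $K>0$. The neighborhood theorem for transverse links \cite{Ge}, applied with parameters and followed by a radial dilation, identifies the components of the space of standard structures with $\pi_0\mathcal T$. Lemma~\ref{lem:cutoff} allows us to increase $K$ through standard structures. Hence, by Proposition~\ref{prop:ray} and Lemma~\ref{lem:germ}, restriction to $M$ identifies these components with the deformation classes of concave structures on $M$.

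We may choose $\lambda=\varrho^2d\varphi$ near $P$. Under the two identifications, the component determined by a braided open book then corresponds to the class supported by its restriction to $M$. The result follows from Theorem~\ref{thm:main}.
\end{proof}

By Gray's theorem and the transverse isotopy extension theorem \cite{Ge}, two structures in the same component of $\mathcal T$ are related by an isotopy preserving $L$. So Corollary~\ref{cor:braids} implies Theorem~\ref{thm:braids}.

\end{document}
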